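\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\job}{\sigma_{\mathrm{job}}}
\newcommand{\spor}{\sigma_{\mathrm{spor}}}
\newcommand{\imp}{\sigma_{\mathrm{imp}}}

\title{The Optimal Speedup for Mixed-Criticality Scheduling\\ with Many Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When software of different importance shares a processor, each job comes with
several estimates of its running time, one for each level of assurance. Planning
for the pessimistic estimates wastes capacity, and planning for the optimistic
ones endangers the critical jobs. Mixed-criticality scheduling models this
conflict. Its standard quality measure is the speedup that an algorithm needs in
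order to match a clairvoyant scheduler. For $L$ levels, the best upper bound has
been $\Theta(L/\log L)$, and the best lower bound for unrestricted algorithms has
been a constant.

This paper closes that gap on a single processor. Using the interval shrinking
and time-slot splitting developed for speed scaling with predictions, we show
that the optimal speedup is (i) $(1+o(1))\log_2 L$ for independent jobs,
(ii) $\Theta(\log L)$ for sporadic tasks, and (iii) $(1+o(1))\ln\ln L$ for
sporadic tasks with implicit deadlines.
\end{abstract}

\section{Introduction}

Embedded systems in aircraft and cars run safety-critical functions next to
functions whose failure is only a nuisance. The running time of a program is not
known in advance, and the more assurance one wants in a bound on it, the larger
that bound becomes. Vestal~\cite{Vestal} therefore proposed to give each job one
estimate per level of assurance, and to certify each job only against the
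estimates of its own level. This model has become one of the main subjects of
real-time scheduling theory~\cite{BurnsDavis}.

We study its basic version, with preemption and one processor. Each job $j$ has
a release time $r_j$, a deadline $d_j$, a \emph{criticality}
$\chi_j\in\{1,\dots,L\}$ and estimates $c_j(1)\le\dots\le c_j(L)$. Its actual
volume $p_j$ is revealed only when it completes. For every $\ell$, if all volumes
respect the estimates of level $\ell$, then all jobs of criticality at least
$\ell$ must meet their deadlines. A clairvoyant scheduler knows the volumes, and
hence knows which jobs it may ignore. The \emph{optimal speedup} is the speed that
a non-clairvoyant algorithm needs in order to handle everything a clairvoyant one
can handle at unit speed. We denote it by $\job(L)$ for collections of jobs, by
$\spor(L)$ for sporadic task systems, and by $\imp(L)$ for sporadic task systems
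with implicit deadlines. Formal definitions follow in Section~\ref{sec:prelim}.

\paragraph*{Previous Speedup Bounds and Our Approach.}
For two levels, $\job(2)$ is the golden ratio~\cite{BLS,Jobs} and
$\imp(2)=4/3$~\cite{Tasks}. For general $L$, reserving capacity separately for
each level needs speed $L$. The algorithm \emph{Own Criticality Based Priority}
(OCBP) improves this to the positive root of $x^L=(1+x)^{L-1}$, which is
$\Theta(L/\log L)$, and no fixed-priority algorithm does
better~\cite{BLS2,Jobs}. For implicit-deadline tasks, speedup bounds for
\emph{EDF with Virtual Deadlines} (EDF-VD) have been derived for up to $13$
levels~\cite{Tasks}. To our knowledge, in none of the three settings was there an
upper bound of the form $L^{1-\Omega(1)}$, or a lower bound for unrestricted
algorithms that grows with $L$.

We view the estimates as predictions that may turn out to be wrong, and take two
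ideas from the work of Antoniadis, Jabbarzade Ganje and Shahkarami~\cite{AJS} on
speed scaling with predictions. The first is to \emph{shrink} the interval of each
job before scheduling it. The second is to \emph{split every time slot} into two
parts, one of which is run in the style of the Average Rate algorithm.
In~\cite{AJS}, shrinking absorbs errors in predicted release times and deadlines.
Here we use it to make many intervals coincide. Jobs with a common interval can be
run in order of decreasing criticality, and then the work spent on them fits into
the estimates of one single level, however many estimates fail on the way.

\paragraph*{Our Contribution.}
Section~\ref{sec:general} presents the algorithm \textsc{ShrinkAndBatch}
(\textsc{SaB}) and a lower bound with the same leading term.

\begin{theorem}\label{thm:general}
The optimal speedups for jobs and for sporadic tasks satisfy
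\begin{align*}
\Big(1+\frac1L\Big)\log_2(L+1)-1\;\le\;\job(L)&\;\le\;
 \log_2L+O\big(\sqrt{\log L\,\log\log L}\big),\\
\ln L-1\;\le\;\spor(L)&\;\le\;\log_2L+O\big(\sqrt{\log L\,\log\log L}\big).
\end{align*}
\end{theorem}

Algorithm \textsc{SaB} learns of a job only at its release time. The lower bound
for jobs holds even if everything except the actual volumes is known in advance,
and it exceeds the golden ratio for every $L\ge3$. The lower bound for tasks holds
even if no relative deadline exceeds the corresponding period.

In Section~\ref{sec:implicit} we turn to implicit deadlines, the most studied
special case. There the algorithm \textsc{ProbeAndRamp} (\textsc{PaR}) needs
exponentially less speed, and this is again optimal.

\begin{theorem}\label{thm:implicit}
The optimal speedup for implicit-deadline sporadic tasks satisfies
\[
\ln\ln L-2\ln\ln\ln L-O(1)\;\le\;\imp(L)\;\le\;\ln\ln L+4\ln\ln\ln L+O(1).
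\]
\end{theorem}

Section~\ref{sec:prelim} collects the tools shared by both algorithms, and
Section~\ref{sec:discussion} discusses their parameters and small values of $L$.
Two routine proofs are given in the appendix.

\subsection{Related Work.}

\subsubsection{Mixed-Criticality Scheduling.}
Baruah et al.~\cite{Jobs} showed that it is strongly NP-hard to decide whether a
set of jobs has a correct non-clairvoyant schedule, already for two levels. They
also showed that the case of a common deadline is easy. The rule that solves that
case, highest criticality first, is the one we use inside a batch. Agrawal and
Baruah~\cite{AB} separate the loss caused by this hardness from the loss caused by
missing information. Our lower bounds are of the second kind.

Tightening deadlines is the basis of EDF-VD~\cite{Tasks} and of the demand shaping
of Ekberg and Yi~\cite{EY}. Execution rates that depend on the current level appear
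in MC-Fluid~\cite{Fluid}. Agrawal, Baruah and Burns~\cite{ABB} studied
\emph{semi-clairvoyance}, where a job discloses on arrival which estimate it will
respect, and found the optimal speedup $3/2$ for two levels. Our lower bound for
jobs is a many-level construction of that type. We refer to~\cite{BurnsDavis} for
a survey.

\subsubsection{Further Results on Shrinking and on Predictions.}
Algorithms with untrusted predictions were popularized by Lykouris and
Vassilvitskii~\cite{LV}. For speed scaling, Bamas et al.~\cite{BMRS} shrink
intervals and reserve part of each time slot for robustness, and~\cite{AJS} builds
on their work. The Average Rate algorithm is due to Yao, Demers and
Shenker~\cite{YDS}. Aligning intervals to a dyadic grid is a common device, see for
example~\cite{Bender}. In these works, shrinking an interval by some factor
multiplies the speed bound accordingly. To obtain the leading constant in
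Theorem~\ref{thm:general}, we shrink by an unbounded factor and show that this
costs only an additive term.

\section{Preliminaries}\label{sec:prelim}

The \emph{window} of job $j$ is $I_j=[r_j,d_j)$, where $0\le r_j<d_j$. An instance
releases finitely many jobs in any bounded interval. A processor of speed $s$
processes $s$ units of volume per unit of time. Algorithms are deterministic.

\paragraph{Estimate Setup.}
The estimates are non-negative, and $c_j(\ell)=c_j(\chi_j)$ for $\ell\ge\chi_j$. A
\emph{scenario} assigns to each job a volume $p_j\in[0,c_j(\chi_j)]$. Its
\emph{level} is the least $\ell$ with $p_j\le c_j(\ell)$ for all $j$. We write
$e_j(t)$ for the volume of $j$ processed before time $t$. A released job is
\emph{complete}, and signals this, as soon as $e_j(t)=p_j$.

An instance is \emph{feasible} if, for every $\ell$, the jobs with $\chi_j\ge\ell$
can be scheduled at unit speed with volumes $c_j(\ell)$. These are exactly the
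instances that a clairvoyant scheduler can handle. By the classical interval
condition~\cite{Horn}, feasibility is equivalent to
\begin{equation}\label{eq:feas}
\sum_{j:\ \chi_j\ge\ell,\ I_j\subseteq I}c_j(\ell)\le|I|
\qquad\text{for every level $\ell$ and every interval $I$.}
\end{equation}

A \emph{sporadic task} has a criticality, estimates, a relative deadline $D$ and a
period $T$. It releases jobs with this criticality and these estimates, and with
windows of length $D$, at unknown times that are at least $T$ apart. A finite
system of tasks is feasible if every instance it can release is feasible. Deadlines
are \emph{implicit} if $D=T$ for all tasks. Such a system is feasible if and only
if $\sum_{i:\chi_i\ge\ell}c_i(\ell)/T_i\le1$ for every $\ell$~\cite{LL,Tasks}. We
call this sum the \emph{utilization} at level $\ell$. The windows of one
implicit-deadline task are disjoint, so the instances released by such a feasible
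system satisfy
\begin{equation}\label{eq:density}
\sum_{j:\ \chi_j\ge\ell,\ t\in I_j}\frac{c_j(\ell)}{|I_j|}\le1
\qquad\text{for every level $\ell$ and every time $t$.}
\end{equation}

\paragraph{Performance Guarantees.}
We use the standard notions of~\cite{Jobs,Tasks}.

\begin{definition}
An algorithm is \emph{correct} on an instance if, in every scenario, it completes
by their deadlines all jobs whose criticality is at least the level of the
scenario. It is correct on a task system if it is correct on every instance the
system can release. The value $\job(L)$ is the infimum of the speeds at which every
feasible $L$-level instance has a correct algorithm. The values $\spor(L)$ and
$\imp(L)$ are defined in the same way for task systems.
\end{definition}

What an algorithm knows at time $t$ gives a lower bound on the level of the
scenario. For a released job $j$, let
\[
k_j(t)=\begin{cases}
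\min\{\ell: p_j\le c_j(\ell)\}&\text{if $j$ is complete at $t$,}\\
\min\{\ell: e_j(t)<c_j(\ell)\}&\text{otherwise.}
\end{cases}
\]
Note that $k_j(t)\le\chi_j$. The \emph{observed level} $k(t)$ is the maximum of
$k_j(t)$ over all released jobs, or $1$ if there are none. It is non-decreasing and
never exceeds the level of the scenario. Moreover $e_j(t)\le c_j(k(t))$, with strict
inequality if $j$ is released and incomplete. A job is \emph{alive} at $t$ if it is
released, incomplete, and $\chi_j\ge k(t)$. A released job that is not alive never
becomes alive again. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:alive}
An algorithm is correct on an instance if and only if there is no scenario in which
a job is alive at its deadline.
\end{lemma}

\paragraph{Shrinking of Intervals.}
Both of our algorithms replace each window by a subinterval, and group the jobs that
end up with the same one.

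\begin{definition}
A \emph{batch} $B$ is a set of jobs, together with a \emph{shrunk interval}
$\hat I_B$ contained in all of their windows. Its jobs are listed in a fixed order of
non-increasing criticality. The batch is \emph{alive} if one of its jobs is. To
\emph{serve} $B$ is to process its first alive job. We set
\[
E_B(t)=\sum_{j\in B}e_j(t)\qquad\text{and}\qquad
c_B(\ell)=\sum_{j\in B:\ \chi_j\ge\ell}c_j(\ell).
\]
\end{definition}

Our algorithms partition the jobs into batches, process jobs only by serving
batches, and serve $B$ only within $\hat I_B$. We assume this in the next two lemmas.
Observe that all jobs of $B$ have been released when $\hat I_B$ begins.

\begin{lemma}\label{lem:batch}
(a) If $\hat I_B$ has begun and $B$ is alive at time $t$, then $E_B(t)<c_B(k(t))$.

(b) If $E_B(t_1)>0$, then $B$ is served at some time $t<t_1$ for which
$E_B(t_1)\le c_B(k(t))$.
\end{lemma}
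\begin{proof}
(a) Let $j^*$ be the first alive job of $B$ at time $t$. It has been alive since
$\hat I_B$ began, so no job listed after it has been processed. Every job $j$ up to
and including $j^*$ has $\chi_j\ge\chi_{j^*}\ge k(t)$ and $e_j(t)\le c_j(k(t))$, and
the latter inequality is strict for $j^*$.

(b) Let $\ell$ be the largest level observed at a time before $t_1$ at which $B$ is
served. Since $k$ is non-decreasing and $E_B$ is continuous, $E_B(t_1)$ is the
supremum of $E_B(t)$ over the service times $t<t_1$ with $k(t)=\ell$. By (a), each of
these values is less than $c_B(\ell)$.
\end{proof}

The number of levels enters our upper bounds only through the following lemma. It
says that all sufficiently short windows together are cheap.

\begin{lemma}\label{lem:short}
Let the instance be feasible and let $\Delta=t_1-t_0>0$. Let $\mathcal B$ be a set of
batches whose shrunk intervals begin in $[t_0,t_1)$ and whose jobs have windows of
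length at most $\Delta/L$. Then $\sum_{B\in\mathcal B}E_B(t_1)\le3\Delta$.
\end{lemma}
\begin{proof}
The sets $P_\ell=\{t\in[t_0,t_1):k(t)=\ell\}$ are intervals and partition
$[t_0,t_1)$. By Lemma~\ref{lem:batch}(b), we can charge each $B\in\mathcal B$ with
$E_B(t_1)>0$ to a level $\ell$ such that $B$ is served in $P_\ell$ and
$E_B(t_1)\le c_B(\ell)$. All windows of the batches charged to $\ell$ meet $P_\ell$,
so they lie in one interval of length $|P_\ell|+2\Delta/L$. By~\eqref{eq:feas}, this
length bounds the total charge to $\ell$. Summing over the $L$ levels gives
$3\Delta$.
\end{proof}

Finally, a \emph{request} asks for a batch $B$ to be served during an interval
$[a,b)\subseteq\hat I_B$, possibly only up to a \emph{cap} on the volume. It is
\emph{pending} at $t\in[a,b)$ if $B$ is alive and the cap, if any, has not been
reached. It \emph{fails} if these two conditions still hold at time $b$.
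\emph{Earliest Deadline First} (EDF) serves a pending request with the smallest $b$.
We use the usual busy-interval argument in the following form, which is proved in the
appendix.

\begin{lemma}\label{lem:edf}
Suppose that EDF serves the requests during a set of reserved times, and that a
request ending at $t_1$ fails. Then some request begins at a time $t_0<t_1$ such that
all reserved time in $[t_0,t_1)$ is spent on requests whose intervals are contained
in $[t_0,t_1)$.
\end{lemma}

\section{General Case}\label{sec:general}

Algorithm \textsc{SaB}$(q)$ has an integer parameter $q\ge1$, and we write
$\varepsilon=2^{-q}$. A point $z=a2^i$, with $a$ a positive odd integer and
$i\in\mathbb Z$, has \emph{order} $i$. Its \emph{segment} is
$[z,z+\varepsilon2^i)$. The algorithm has two steps.

\paragraph{Shrinking: Assign each job to a point.}
When job $j$ arrives, consider the points whose segment is contained in $I_j$, and
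assign $j$ to the leftmost one of largest order. Such a point exists, because all
sufficiently small orders have a segment in $I_j$ and no sufficiently large order
does. The jobs assigned to $z$ form the batch $B(z)$, whose shrunk interval is the
segment of $z$.

\paragraph{Processing: Run EDF on the batches.}
Each non-empty batch issues one request, without a cap, for its shrunk interval. All
time is reserved for these requests, and they are served by EDF.

\medskip
For intuition, consider the points of order $i$. They are $2^{i+1}$ apart, and for
most of them the windows in $B(z)$ span little more than $2^{i+1}$. Each order
therefore costs about one unit of speed. By Lemma~\ref{lem:short}, only about
$\log_2L$ orders have to be paid for separately.

To make this precise, fix a feasible instance and a scenario. For a point $z$ of
order $i$, put $u=2^i$ and let $n(z)$ be the largest $n\in\{1,\dots,q\}$ such that
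$z-u$ or $z+u$ is a multiple of $2^nu$. This is well defined, since both are
multiples of $2u$.

\begin{lemma}\label{lem:hull}
Every job of $B(z)$ has a window of length less than $5u$. Moreover, at all times
$t$,
\[
E_{B(z)}(t)\le\big(2+8\varepsilon2^{n(z)}\big)u\le10u .
\]
\end{lemma}
\begin{proof}
The points of order $i+1$ are $4u$ apart, the first one is $2u$, and their segments
have length $2\varepsilon u\le u$. A window of length at least $5u$ would contain one
of these segments, so its job would not be assigned to $z$.

By Lemma~\ref{lem:batch}(b) and~\eqref{eq:feas}, $E_{B(z)}(t)$ is at most the length
of any interval that contains all windows of $B(z)$. These windows contain $z$, so
$(z-5u,z+5u)$ is such an interval. This proves the bound when $n(z)=q$.

Now let $n=n(z)<q$. Then $z-u$ and $z+u$ are positive points with orders between
$i+1$ and $i+n$, so their segments have length at most $\varepsilon2^nu\le u$. Neither
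segment is contained in the window of a job $j\in B(z)$. The segment of $z-u$ ends by
$z<d_j$, so $r_j>z-u$. The segment of $z+u$ begins after $r_j$, so
$d_j<z+u+\varepsilon2^nu$. Hence all windows lie in an interval of length
$(2+\varepsilon2^n)u$.
\end{proof}

\begin{lemma}\label{lem:order}
Let $\Delta=t_1-t_0>0$ and $u=2^i$. The batches of the points of order $i$ in
$[t_0,t_1)$ receive a total volume of at most $(1+16q\varepsilon)\Delta+34u$.
\end{lemma}
\begin{proof}
There are at most $\Delta/(2u)+1$ such points. Those with $n(z)=n$ lie in two
arithmetic progressions with difference $2^nu$, so there are at most
$2(\Delta/(2^nu)+1)$ of them. By Lemma~\ref{lem:hull}, the total volume is at most
\[
2u\Big(\frac{\Delta}{2u}+1\Big)
+\sum_{n=1}^q8\varepsilon2^nu\cdot2\Big(\frac{\Delta}{2^nu}+1\Big)
\le\Delta+2u+16q\varepsilon\Delta+32u.\qedhere
\]
\end{proof}

\begin{lemma}[Correctness]\label{lem:sab}
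Algorithm \textsc{SaB}$(q)$ is correct on every feasible instance at speed
\[
s=\big(1+16q2^{-q}\big)\lceil\log_2(5L)\rceil+10\cdot2^q+72 .
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:alive}, it suffices to show that no request fails. Suppose that one
does. Lemma~\ref{lem:edf} gives an interval $[t_0,t_1)$, of length $\Delta>0$, in
which a volume of $s\Delta$ is spent on batches whose segments lie in $[t_0,t_1)$. We
divide these batches into three groups, according to $u=2^i$.
\begin{itemize}
\item \emph{$u>\Delta$.} Two such points are more than $\Delta$ apart, so there is at
most one. Its segment lies in $[t_0,t_1)$, so $\varepsilon u\le\Delta$. By
Lemma~\ref{lem:hull}, its batch receives at most $10\Delta/\varepsilon$.
\item \emph{$\Delta/(5L)<u\le\Delta$.} There are at most $\lceil\log_2(5L)\rceil$ such
orders, and their values of $u$ sum to at most $2\Delta$. By Lemma~\ref{lem:order},
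these batches receive at most
$(1+16q\varepsilon)\lceil\log_2(5L)\rceil\Delta+68\Delta$.
\item \emph{$u\le\Delta/(5L)$.} By Lemma~\ref{lem:hull}, all windows are shorter than
$\Delta/L$. By Lemma~\ref{lem:short}, these batches receive at most $3\Delta$.
\end{itemize}
The total is at most $(s-1)\Delta$, a contradiction.
\end{proof}

If $2^q$ is within a factor $2$ of $\sqrt{\log L\,\log\log L}$, then
$s=\log_2L+O(\sqrt{\log L\,\log\log L})$. Since \textsc{SaB} needs no knowledge of
future jobs, the same speed suffices for sporadic tasks.

\subsection{Lower Bound}\label{sec:lbjobs}

We let the level grow by one per unit of time, just too late for any job to be
dropped. Given positive weights $w_1,\dots,w_L$, the instance $\mathcal J(w)$ has one
job for every pair of integers $1\le a\le b\le L$. This job has window $[a-1,b)$ and
criticality $b$. Its estimate is $0$ at levels below $a$, and $w_{b-a+1}$ from level
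$a$ on. Let
\[
G(n)=\sum_{x=1}^n(n-x+1)\,w_x .
\]
This is the total weight of the jobs inside any subinterval of $[0,L)$ that has
length $n$ and integer endpoints.

\begin{lemma}\label{lem:forced}
Every algorithm that is correct on $\mathcal J(w)$ needs speed at least $G(L)/L$.
\end{lemma}
\begin{proof}
Let $p^{(b)}$ be the scenario with $p_j=c_j(b)$ for all $j$. Its level is at most $b$,
so in it the algorithm completes all jobs of criticality $b$ by time $b$. The jobs
released before time $b$ have the same volumes in $p^{(b)}$ and in $p^{(L)}$, so the
algorithm acts identically on $[0,b)$ in both scenarios. As this holds for every $b$,
the algorithm completes every job in scenario $p^{(L)}$. It thus processes a volume of
$G(L)$ within $[0,L)$.
\end{proof}

\begin{lemma}\label{lem:weights}
We have $\job(L)\ge(1+1/L)\log_2(L+1)-1$ and $\spor(L)\ge\ln L-1$.
\end{lemma}
\begin{proof}
At level $\ell$, the jobs with criticality at least $\ell$ and a positive estimate are
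exactly those whose window contains $[\ell-1,\ell)$.

For the first bound, let $F(n)=(n+1)\log_2(n+1)-n$. Put $w_1=1$ and
$w_x=F(x)-2F(x-1)+F(x-2)$ for $x\ge2$. These weights are positive by strict convexity.
Since $F(0)=0$ and $F(1)=1$, we get $G=F$. It suffices to check~\eqref{eq:feas} for
intervals with integer endpoints that consist of $[\ell-1,\ell)$, of $x\ge0$ units to
its left and of $y\ge0$ units to its right. With $n=x+y+1$, the left-hand side
of~\eqref{eq:feas} equals $F(n)-F(x)-F(y)$. By convexity,
\[
(x+1)\log_2(x+1)+(y+1)\log_2(y+1)\ge(n+1)\log_2\frac{n+1}2 ,
\]
and therefore $F(n)-F(x)-F(y)\le(n+1)-n+(x+y)=n$. So $\mathcal J(w)$ is feasible, and
Lemma~\ref{lem:forced} gives $\job(L)\ge F(L)/L$.

For the second bound, put $w_x=1/x$. Turn each job of $\mathcal J(w)$ into a task with
period $L$ whose relative deadline is the length of the job's window. At level $\ell$,
at most $x$ tasks with relative deadline $x$ contribute to~\eqref{eq:feas}, so their
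estimates sum to at most $1$. The number of windows of such a task inside an interval
$I$ is at most the number of integers $m\ge0$ with $x+mL\le|I|$. Summed over
$x=1,\dots,L$, these numbers give $\lfloor|I|\rfloor$, so the system is feasible. It
can release $\mathcal J(w)$, and
$G(L)/L=(1+1/L)\sum_{x=1}^L1/x-1\ge\ln L-1$.
\end{proof}

Theorem~\ref{thm:general} follows from Lemmas~\ref{lem:sab} and~\ref{lem:weights}.

\section{All Tasks Have Implicit Deadlines}\label{sec:implicit}

Under~\eqref{eq:density}, an algorithm that knew the volumes on arrival could run
every alive job at its average rate $p_j/|I_j|$. We do not know the volumes, but by
Lemma~\ref{lem:batch} the volume already spent on an alive batch is a lower bound on
its estimate at the observed level. We may therefore serve each batch at a rate
proportional to what it has received so far. This makes $E_B$ grow exponentially. To
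start the growth, each batch first receives a small initial volume.

\subsection{Algorithm \textsc{ProbeAndRamp} (\textsc{PaR})}

Let $V\ge6$ be the smallest integer for which the quantities
\[
N=V^2\qquad\text{and}\qquad\delta=\frac1{(N+1)\lceil\log_2(2NL)\rceil}
\]
satisfy
\begin{equation}\label{eq:V}
\delta e^{V-1}\ge3N .
\end{equation}
Condition~\eqref{eq:V} asks that $e^V$ be at least a quantity of order $V^4\log(VL)$,
so $V\le\ln\ln L+4\ln\ln\ln L+O(1)$. The algorithm runs at speed $V+5$.

\paragraph{Shrinking: Round each window to a grid.}
For a job $j$, let $g$ be the power of two with $Ng\le|I_j|<2Ng$. Shrink $I_j$ to
$[\lceil r_j/g\rceil g,\lfloor d_j/g\rfloor g)$. This interval consists of $n$
\emph{cells} of length $g$, which we number $0,\dots,n-1$. We have
\begin{equation}\label{eq:cells}
N-1\le n\le2N-1\qquad\text{and}\qquad|I_j|<(n+2)g .
\end{equation}
Jobs with the same $g$ and the same shrunk interval form a batch $B$. We write $g_B$
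and $n_B$ for its parameters and set $\eta_B=V/(n_B+2)$.

\paragraph{Processing: Split each time slot.}
Let $\gamma$ be the smallest cell length over all tasks. Every cell is a union of
\emph{time slots} $[a\gamma,(a+1)\gamma)$ with integer $a$. Each time slot is split
into a \emph{left part}, in which a volume of $5\gamma$ can be processed, and a
\emph{right part}, in which a volume of $V\gamma$ can be processed.
\begin{itemize}
\item \emph{Probing.} Each batch $B$ issues a request for its cell $0$, with cap
$\delta g_B$. The left parts are reserved for these requests, which are served by EDF.
\item \emph{Ramping.} Consider a time slot in cell $m\ge1$ of a batch $B$ that is
alive at the beginning of the slot. Put $\rho_B=\delta\eta_B(1+\eta_B)^{m-1}$. In the
right part of the slot, $B$ is served until it has received a volume of $\rho_B\gamma$
or is no longer alive. Batches are taken in any order until the right part ends.
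\end{itemize}

Fix a feasible implicit-deadline system, an instance released by it, and a scenario.
We first show that each of the two parts has enough capacity.

\begin{lemma}[Probing]\label{lem:probe}
No request fails.
\end{lemma}
\begin{proof}
Suppose that one does, and take $[t_0,t_1)$ from Lemma~\ref{lem:edf}. Both endpoints
are slot boundaries. With $\Delta=t_1-t_0$, the left parts thus spend a volume of
$5\Delta$ on requests whose cells lie in $[t_0,t_1)$. These cells have length
$g\le\Delta$.

For a fixed $g$ there are at most $\Delta/g$ such cells. By~\eqref{eq:cells}, each is
cell $0$ of at most $N+1$ batches, so their caps sum to at most $(N+1)\delta\Delta$.
At most $\lceil\log_2(2NL)\rceil$ values of $g$ satisfy $\Delta/(2NL)<g\le\Delta$. By
the choice of $\delta$, they account for a volume of at most $\Delta$ in total. In the
remaining batches all windows are shorter than $2Ng\le\Delta/L$, so by
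Lemma~\ref{lem:short} they account for at most $3\Delta$. This gives
$5\Delta\le4\Delta$, a contradiction.
\end{proof}

\begin{lemma}[Ramping]\label{lem:ramp}
In every time slot, the volumes $\rho_B\gamma$ sum to at most $V\gamma$. If $B$ is
alive at the end of its cell $m\ge0$, then it has received a volume of exactly
$\delta g_B(1+\eta_B)^m$ by that time.
\end{lemma}
\begin{proof}
We use induction over the time slots. For $m=0$, the second claim is
Lemma~\ref{lem:probe}. Consider a slot that begins at time $t$, and a batch $B$ that is
alive at $t$ and in its cell $m\ge1$. By induction,
$E_B(t)\ge\delta g_B(1+\eta_B)^{m-1}$. By Lemma~\ref{lem:batch}(a)
and~\eqref{eq:cells},
\[
\rho_B\le\frac{\eta_BE_B(t)}{g_B}\le\frac{V\,c_B(k(t))}{(n_B+2)g_B}
\le V\sum_{j\in B:\ \chi_j\ge k(t)}\frac{c_j(k(t))}{|I_j|}.
\]
The windows of all these batches contain $t$, so~\eqref{eq:density} gives
$\sum_B\rho_B\le V$. Hence every batch that stays alive receives its full volume in
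this slot. Over the whole of cell $m$, such a batch receives $\rho_Bg_B$, which raises
$E_B$ from $\delta g_B(1+\eta_B)^{m-1}$ to $\delta g_B(1+\eta_B)^m$.
\end{proof}

\begin{lemma}[Correctness]\label{lem:par}
Algorithm \textsc{PaR} is correct on every feasible implicit-deadline system at speed
$V+5$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:alive}, it suffices to show that no batch $B$ is alive at the end
$t$ of its shrunk interval. Suppose that $B$ is, and drop the subscript $B$ from $g$,
$n$ and $\eta$. Using $\ln(1+\eta)\ge\eta-\eta^2/2$, $n+2\ge V^2$ and $V\ge6$, we get
\[
(n-1)\ln(1+\eta)\ge(n-1)\eta-\frac{(n+2)\eta^2}2
=V-\frac{3V+V^2/2}{n+2}\ge V-1 .
\]
Lemma~\ref{lem:ramp} and~\eqref{eq:V} now give $E_B(t)\ge\delta ge^{V-1}\ge3Ng$. On the
other hand, \eqref{eq:density} at any time in $\hat I_B$, together
with~\eqref{eq:cells}, gives $c_B(\ell)\le(n+2)g\le3Ng$ for every $\ell$. This
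contradicts Lemma~\ref{lem:batch}(a).
\end{proof}

\subsection{Lower Bound}\label{sec:lbimplicit}

We show that exponential growth cannot be avoided. The construction is recursive.
Suppose that some task system forces an algorithm to process volume at rate $v$. We add
one long job, and let the short jobs use all of the utilization that the algorithm has
not yet shown the long job to need. If the algorithm advances the long job quickly, its
total rate noticeably exceeds $v$. If it does not, the long job misses its deadline.

Fix an integer $S\ge2$ and set
\[
K=\lceil e^S\rceil,\qquad\theta=\frac1{8K},\qquad A=16SK,\qquad M=2SA^2+1,\qquad
H=8K(S-1).
\]
For $0\le h\le H$, let $T_h=A^{2h}$ and $v_h=1+h\theta$. Then $v_h\le v_H=S$.

\paragraph{The task systems.}
We define implicit-deadline systems $\Gamma_h$ with $L_h$ levels. The system $\Gamma_0$
has one level and one task, with period $1$ and estimate $1$.

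The system $\Gamma_{h+1}$ has $L_{h+1}=(A-1)ML_h+1$ levels. All but the last are divided
into \emph{blocks} of $L_h$ consecutive levels. The blocks are indexed in lexicographic
order by the pairs $(a,m)$ with $1\le a\le A-1$ and $1\le m\le M$. The tasks are the
following.
\begin{itemize}
\item A \emph{root} task with period $T_{h+1}$ and criticality $L_{h+1}$. Its estimate
is $(a/A)T_{h+1}$ at all levels of the blocks $(a,\cdot)$, and $T_{h+1}$ at the last
level.
\item For each $(a,m)$, a \emph{copy} of $\Gamma_h$. Its levels are identified with
those of block $(a,m)$, and its estimates are multiplied by $1-a/A$. Below the block
its estimates are $0$, and above the block they stay constant.
\end{itemize}
Consider a level in block $(a,m)$. The tasks of earlier copies have lower criticality,
and those of later copies have estimate $0$. By induction, the utilization at this
level is at most $a/A+(1-a/A)=1$. At the last level only the root counts, with
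utilization $1$. So every $\Gamma_h$ is feasible.

\paragraph{The adversary.}
Every job the adversary releases has volume $c_j(\chi_j)$. A \emph{round} on $\Gamma_h$
begins at time $0$, releases at most one job per task in response to what the algorithm
has done, and ends at some time $\tau\le T_h$. No job is released at time $\tau$. Let
$W(t)$ be the total volume processed before time $t$ on the jobs of the round. We
distinguish two outcomes.
\begin{itemize}
\item \emph{Miss:} $\tau$ is the deadline of an incomplete job $j$ of the round, and
$k_i(\tau)\le\chi_j$ for every job $i$ of the round.
\item \emph{Overload:} $\tau\ge T_h/(2S)$ and $W(\tau)\ge v_h\tau$.
\end{itemize}

\begin{lemma}\label{lem:round}
For every $0\le h\le H$, there is a round on $\Gamma_h$ that ends in a miss or an
overload, against any algorithm of any finite speed.
\end{lemma}
\begin{proof}
As the speed is arbitrary, the statement is invariant under scaling. If all estimates
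are multiplied by $\beta>0$, it holds with $W(\tau)\ge\beta v_h\tau$ in the definition
of an overload. A round can also be started at any time.

For $h=0$, release the job and end at time $1$. This is an overload if the job is
complete, and a miss otherwise.

Assume the lemma for some $h<H$, and write $v=v_h$. Rescale time and volume so that
$T_{h+1}=1$ and $T_h=1/A^2$. Release the root job at time $0$, and let $E(t)$ be the
volume processed on it before time $t$. For $1\le a\le A-1$, \emph{stage} $a$ is the
time interval in which $(a-1)/A\le E(t)<a/A$.

When stage $a$ begins, the adversary starts a sub-round on copy $(a,1)$. Whenever the
sub-round on copy $(a,m)$ ends in an overload, it starts one on copy $(a,m+1)$. When the
stage ends, it abandons the current sub-round and releases no further jobs of that copy.
Abandoning takes precedence if the sub-round would end at the same moment. After stage
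$A-1$, no sub-round is started. A sub-round that ends in an overload lasts at least
$1/(2SA^2)$, so $M$ copies per stage suffice until time $1$.

The round ends at the first time $t$ at which one of the following holds:
\begin{enumerate}
\item[(i)] a sub-round ends in a miss;
\item[(ii)] $t\ge1/(2S)$ and $W(t)\ge(v+\theta)t$;
\item[(iii)] $t=1$.
\end{enumerate}
In case (ii) we have an overload. We show that otherwise we have a miss.

\emph{Case (i).} Let $j$ be the missed job, and let it belong to copy $(a,m)$. The jobs
$i$ of this copy satisfy $k_i(t)\le\chi_j$ by induction. The jobs of earlier copies
satisfy $k_i(t)\le\chi_i<\chi_j$, and later copies have released nothing. Since stage
$a$ has not ended, $E(t)<a/A$. So the value $k_i(t)$ of the root job is at most the
first level of block $(a,1)$, which is at most $\chi_j$. Thus the round ends in a miss.

\emph{Case (iii), where neither (i) nor (ii) has occurred.} We first bound $W(t)$ from
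below for $t\in[0,1]$. A sub-round of stage $a$ that has ended in an overload
contributes at least $v(1-a/A)$ times its duration. Throughout stage $a$ we have
$1-a/A\ge1-E-1/A$, and after the last stage $1-E-1/A\le0$. At time $t$, each stage
contains at most one sub-round that was abandoned or is still running, and such a
sub-round lasts at most $1/A^2$. Together they occupy at most $1/A$ time. Adding the
volume of the root job, we obtain
\begin{align*}
W(t)&\ge E(t)+v\int_0^t\Big(1-E(x)-\frac1A\Big)\,dx-\frac vA\\
&\ge vt+E(t)-v\int_0^tE(x)\,dx-\theta ,
\end{align*}
where we used $2v/A\le2S/A=\theta$. Put $t^*=1/(2S)$. Since (ii) has not occurred,
\begin{equation}\label{eq:growth}
E(t)<2\theta+v\int_0^tE(x)\,dx\qquad\text{for all }t\in[t^*,1].
\end{equation}
As $E$ is non-decreasing and $vt^*\le1/2$, inequality~\eqref{eq:growth} at $t^*$ gives
$E(t^*)<4\theta$. Hence $E(t)\le4\theta+v\int_0^tE(x)\,dx$ for all $t\in[0,1]$.
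Gr\"onwall's inequality now yields
\[
E(1)\le4\theta e^v\le4\theta K=\tfrac12 .
\]
So the root job is incomplete at its deadline. Its criticality is the last level, so the
round ends in a miss.
\end{proof}

\begin{lemma}\label{lem:lbimplicit}
We have $\imp(L)\ge\ln\ln L-2\ln\ln\ln L-O(1)$.
\end{lemma}
\begin{proof}
Play the round on $\Gamma_H$ against an algorithm of speed less than $S=v_H$. An overload
is impossible, so the round ends in a miss. The released jobs form an instance that
$\Gamma_H$ can release, and in it some job is alive at its deadline. By
Lemma~\ref{lem:alive}, the algorithm is not correct. Since unused levels can be added
freely, $\imp(L)\ge S$ for all $L\ge L_H$.

We have $L_H\le(AM)^H$, with $H=O(Se^S)$ and $\ln(AM)=O(S)$. Hence
$\ln L_H\le CS^2e^S$ for an absolute constant $C\ge1$. For large $L$, the choice
$S=\lfloor\ln\ln L-2\ln\ln\ln L-\ln C\rfloor$ therefore satisfies $L_H\le L$.
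\end{proof}

Theorem~\ref{thm:implicit} follows from Lemmas~\ref{lem:par} and~\ref{lem:lbimplicit}.

\section{Discussion on the Parameters $q$ and $V$}\label{sec:discussion}

The parameter $q$ decides how far \textsc{SaB} shrinks the windows. With shorter
segments, fewer windows reach past a neighboring point, and the cost $1+16q2^{-q}$ of
each order approaches $1$. In exchange, a batch has less time to run, which costs
$10\cdot2^q$. The second cost is paid only once, and not once per order. In
\textsc{PaR}, the probes of about $\log L$ cell lengths share a constant amount of speed,
so a probe can cover only about a $1/\log L$ fraction of a batch. Ramping multiplies this
by about $e^V$, which is why $V\approx\ln\ln L$.

We have not optimized the additive terms, and our upper bounds improve on earlier ones
only for large $L$. For the handful of levels used in current safety standards, the
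guarantees of OCBP and EDF-VD remain better. The lower bound for jobs is already new for
small $L$:
\begin{center}
\begin{tabular}{l|ccc}
$L$ & 3 & 4 & 5\\\hline
Previous lower bound on $\job(L)$ & 1.618 & 1.618 & 1.618\\
Theorem~\ref{thm:general} & 1.666 & 1.902 & 2.101\\
Upper bound of OCBP & 2.148 & 2.630 & 3.080
\end{tabular}
\end{center}

The lower bounds do not depend on the details of the model. Both allow the processor to
be shared among several jobs at once, and the proof of Lemma~\ref{lem:forced} also allows
volumes to be revealed on arrival. If estimates must be positive, replace each zero by a
tiny $\omega>0$ and restore feasibility by scaling all estimates by $1-O(\omega)$. Apart
from the scaling, this leaves the proof of Lemma~\ref{lem:forced} unchanged, and in
Lemma~\ref{lem:round} it can only lower the values $k_i$.

\section{Conclusion}

We have determined the optimal speedup for mixed-criticality scheduling on one processor,
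up to lower-order terms, for jobs and for implicit-deadline sporadic tasks. In both cases,
shrinking windows until they coincide removes almost all of the dependence on the number
of levels that fixed priorities incur.

For sporadic tasks with general deadlines we have determined only the order of growth, and
the leading term lies between $\ln L$ and $\log_2L$. The exact values for small $L\ge3$
remain open, as does the optimal speedup on several processors.

\appendix
\section{Alive Jobs and Busy Intervals}

\begin{proof}[Proof of Lemma~\ref{lem:alive}]
Suppose that no job is ever alive at its deadline. A job $j$ whose criticality is at
least the level of the scenario has $\chi_j\ge k(d_j)$. Since it is not alive at $d_j$,
it is complete. So the algorithm is correct.

Conversely, suppose that $j$ is alive at $t=d_j$ in a scenario $p$, and let $\ell=k(t)$.
Define a scenario $p'$ by $p'_i=p_i$ if $i$ is complete at $t$, and $p'_i=c_i(\ell)$
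otherwise. Every released job $i$ that is incomplete at $t$ has $e_i(t)<c_i(\ell)$. The
algorithm therefore makes the same observations up to time $t$ in $p$ and in $p'$, and
$j$ is incomplete at its deadline in $p'$ as well. The level of $p'$ is at most
$\ell\le\chi_j$, so the algorithm is not correct.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:edf}]
Call the left endpoint $a<t_1$ of a request \emph{good} if all reserved time in $[a,t_1)$
is spent on requests that end by $t_1$. The failing request is pending throughout its
interval, so its left endpoint is good. Only finitely many requests begin before $t_1$,
so there is a smallest good point $t_0$.

Suppose that a request with left endpoint $a<t_0$ is served in $[t_0,t_1)$. It ends by
$t_1$, and it was pending throughout $[a,t_0)$. So EDF spent all reserved time in
$[a,t_0)$ on requests that end by $t_1$. Then $a$ is good, contrary to the choice of
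$t_0$.
\end{proof}

\end{document}
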